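\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{recoll}[subsubsection]{Recollections}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{subsubsection}{section}
\renewcommand{\thesubsubsection}{\thesection.\arabic{subsubsection}}
\numberwithin{equation}{subsubsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DOp}{\mathsf{D}}
\newcommand{\GC}{\mathit{GC}}
\newcommand{\GRT}{\mathit{GRT}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
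\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}

\title[Circle actions on rational $E_n$-operads]{The Linearity Problem for Circle Actions on Rational $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homotopy actions of the circle on the rationalization of the little $n$-discs operad, for $n\geq 3$, under the assumption that the Euler class ($n$ even) or the top Pontryagin class ($n$ odd) of the action is non-zero.

For $n$ even, every such action is equivalent to a linear one. Its group of homotopy classes of equivariant automorphisms is an abelian quotient of the Grothendieck-Teichm\"uller group, with one factor $\QQ$ for each odd weight $w>n/2$.

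For $n$ odd, linearity fails. The actions depend on an infinite sequence of free rational parameters, and these parameters vanish exactly when the action commutes with an automorphism of degree $-1$. We also give the corresponding classification for the group $SU(2)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The orthogonal group $O(n)$ acts on the little $n$-discs operad $\DOp_n$, and many constructions depend on this action as much as on the operad. Examples are the framed discs operads~\cite{SalvatoreWahl}, the higher dimensional gravity operads~\cite{Westerland} and the $\Omega$-deformation of topological field theories~\cite{BeemEtAl}. The last two only involve a circle subgroup. This leads to a linearity problem. Does every homotopy action of a compact connected Lie group on an $E_n$-operad come from a representation? What are the automorphisms of such an action?

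In dimension two, the answers follow from the description of the automorphism space. This space is $O(2)$ for the operad $\DOp_2$, by Horel~\cite{Horel}. For the rationalization $\DOp_2^{\QQ}$, it is an extension of the Grothendieck-Teichm\"uller group by a rational circle, by Fresse~\cite{FresseBook}.

For $n\geq 3$, the automorphism space of $\DOp_n^{\QQ}$ is described by the Kontsevich graph complex, by work of Fresse, Turchin and Willwacher~\cite{FTW,FWMapping}. The homology of this complex is large and mostly unknown. Khoroshkin and Willwacher~\cite{KW} determined the linear actions in these terms over the reals. Boavida de Brito, Cirici and Horel~\cite{BCH} proved that these actions are equivariantly formal, and Horel and Willwacher~\cite{HorelWillwacher} studied the automorphisms of framed operads. These works start from a given action. We know of no earlier classification of actions in dimension $n\geq 3$.

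We solve the rational linearity problem for the non-degenerate actions of the groups $S^1$ and $SU(2)$, in every dimension $n\geq 3$. The answer is explicit, and the unknown part of graph homology does not appear in it. We do not classify the degenerate actions, nor the actions of groups of higher rank.

\subsection*{Background}

We work over $\QQ$. Let $A=\Aut^h(\DOp_n^{\QQ})$ be the simplicial monoid of homotopy automorphisms of the rationalization of $\DOp_n$, in the sense of~\cite{FresseBook,FWMapping}. The space $\DOp_n^{\QQ}(2)$ is a rational $(n-1)$-sphere. An automorphism acts on its top homology by a scalar $\lambda\in\QQ^{\times}$, which we call the \emph{degree} of the automorphism.

An \emph{action} of a compact connected Lie group $G$ on $\DOp_n^{\QQ}$ is a based map $\rho: BG\rightarrow BA$. Two actions are \emph{equivalent} when these maps are freely homotopic. An action is \emph{linear} when it is induced by a representation $G\rightarrow SO(n)$. The group of homotopy classes of equivariant automorphisms of $\rho$ is
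\begin{equation*}
\mathcal{E}(\rho)=\pi_1(\Map(BG,BA),\rho).
\end{equation*}

In arity two, an action gives a fibration over $BG$ whose fiber is a rational $(n-1)$-sphere. This fibration has a characteristic class $\kappa\in H^N(BG)$, where
\begin{equation*}
N=n\quad\text{for $n$ even},\qquad N=2n-2\quad\text{for $n$ odd}.
\end{equation*}
For $n$ even, $\kappa$ is the Euler class. For $n$ odd, the fundamental class of the fiber has a unique extension $x$ to the total space whose square comes from the base, and $\kappa=4x^2$. This is the top Pontryagin class when the action is linear.

We write $H^*(BS^1)=\QQ[u]$, with $u$ of degree $2$, and we identify $H^*(BSU(2))$ with the subring $\QQ[u^2]$. For these two groups we have $\kappa=\kappa(\rho)u^{N/2}$, for a rational number $\kappa(\rho)$. We call $\rho$ \emph{non-degenerate} when $\kappa(\rho)\neq 0$. A linear circle action is non-degenerate if and only if its fixed subspace in $\RR^n$ has dimension at most one.

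\subsection*{The topological statements}

In even dimensions, we have a uniqueness theorem:

\begin{introthm}\label{Result:Even}
Let $n\geq 4$ be even. Every non-degenerate circle action on $\DOp_n^{\QQ}$ is equivalent to the linear action given by scalar multiplication on $\CC^{n/2}$.
\end{introthm}

The group of homeomorphisms of $\RR^n$ acts on $\DOp_n$ up to homotopy (see~\cite{HKK}). Hence the theorem applies to any continuous circle action on $\RR^n$ with a non-zero Euler class. It also applies to circle actions on operads which are only assumed to have the homology of $\DOp_n$, under the hypotheses of the intrinsic formality theorem of~\cite[Theorem A]{FWIntrinsic}.

For even $n\geq 4$, the group $\pi_0A$ reduces to $\QQ^{\times}$, so that the Grothendieck-Teichm\"uller symmetries of dimension two are lost. A part of these symmetries reappears in the equivariant setting. Let $\GRT_1(\QQ)$ be the pro-unipotent graded Grothendieck-Teichm\"uller group. Its Lie algebra $\grt_1$ contains an element $\sigma_w$ of weight $w$, with a non-zero component of depth one, for each odd $w\geq 3$ (see~\cite{Drinfeld}).

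\begin{introthm}\label{Result:Automorphisms}
Let $n\geq 4$ be even, and let $\rho$ be a non-degenerate circle action on $\DOp_n^{\QQ}$. There is an isomorphism of groups
\begin{equation*}
\mathcal{E}(\rho)\simeq\prod_{\substack{w\text{ odd}\\ w>n/2}}\QQ.
\end{equation*}
Moreover, there is a surjective homomorphism $\GRT_1(\QQ)\rightarrow\mathcal{E}(\rho)$ which sends $\exp(\sigma_w)$ to a basis element of the factor of index $w$ when $w>n/2$, and to zero otherwise.
\end{introthm}

In odd dimensions the situation is reversed. There are many actions, and they have almost no automorphisms:

\begin{introthm}\label{Result:Odd}
Let $n\geq 3$ be odd. The equivalence classes of non-degenerate circle actions on $\DOp_n^{\QQ}$ are in bijection with the pairs
\begin{equation*}
(\kappa,s)\in\QQ^{\times}\times\prod_{\substack{l>n\\ l\equiv 3\ (\mathrm{mod}\ 4)}}\QQ
\end{equation*}
modulo the relation $(\kappa,s)\sim(\lambda^2\kappa,\lambda s)$, for $\lambda\in\QQ^{\times}$. The first coordinate is the number $\kappa(\rho)$.

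The group $\mathcal{E}(\rho)$ is trivial when $s\neq 0$. When $s=0$, it has order two and is generated by an automorphism of degree $-1$. The action is equivalent to a linear action if and only if $s=0$ and $\kappa$ is a square.
\end{introthm}

We do not know whether some action with $s\neq 0$ comes from an action on the operad $\DOp_n$ itself. For the group $SU(2)$, the result depends on $n$ modulo $4$:

\begin{introthm}\label{Result:SU2}
Let $n\geq 3$, and consider the non-degenerate actions of $SU(2)$ on $\DOp_n^{\QQ}$ up to equivalence.

There is none if $n\equiv 2\pmod 4$. There is exactly one if $4\mid n$, and its group $\mathcal{E}(\rho)$ is trivial.

If $n$ is odd, then such an action is determined by its restriction to a maximal torus. The restrictions which occur are all the actions of Theorem~\ref{Result:Odd} if $n\equiv 3\pmod 4$, and the actions with $s=0$ if $n\equiv 1\pmod 4$.
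\end{introthm}

\setcounter{introthm}{0}
\renewcommand{\theintrothm}{\Alph{introthm}'}

\subsection*{The algebraic statement}

Let $\fg=\GC_n^2$ be the dg Lie algebra of connected graphs with vertices of valence at least two, and let $\ft\subset\fg$ be its truncation to non-negative degrees. Let $R=H^*(BG)$, and let $K$ be the ring obtained by inverting the generator of $R$. We use subscripts for completed tensor products with these rings.

An action of $G$ corresponds to a Maurer-Cartan element $m\in\ft_R$. Its characteristic number is proportional to the coefficient $c(m)$ of one particular graph in $m$. The remaining invariants come from the quotient
\begin{equation*}
\fq=\prod_{\substack{l>n\\ l\equiv 2n+1\ (\mathrm{mod}\ 4)}}\QQ\gamma_l,\qquad\deg(\gamma_l)=n-l,
\end{equation*}
of $\fg$, where $\gamma_l$ is the cycle graph of length $l$. These graphs have negative degree, so they do not contribute to the homotopy groups of $A$.

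\begin{introthm}\label{Result:Algebraic}
Let $n\geq 3$. Let $R=\QQ[u]$ or $R=\QQ[u^2]$, and assume $u^{N/2}\in R$. Let $c\in\QQ^{\times}$.
\begin{enumerate}
\item There is a bijection $m\mapsto s(m)$ from the set of gauge classes of Maurer-Cartan elements $m\in\ft_R$ with $c(m)=c$ to the vector space $(\fq_K)_0$. These bijections commute with the rescaling action of $\QQ^{\times}$ and with the inclusion $\QQ[u^2]\subset\QQ[u]$.
\item For each such $m$, the Lie algebra $H_0(\ft_R,\delta+[m,-])$ is abelian and isomorphic to $(\fq_K)_1$.
\end{enumerate}
\end{introthm}

\subsection*{Plan of the paper}

In \S\ref{Sec:Background}, we recall the results on graph complexes that we need, and we translate our problem into a Maurer-Cartan problem. In \S\ref{Sec:Localization}, we show that inverting $u$ changes neither the gauge classes nor their automorphisms. The obstructions to this comparison vanish for degree reasons when $n\geq 3$. In \S\ref{Sec:Periodic}, we solve the localized problem with a vanishing theorem of Khoroshkin, Willwacher and \v{Z}ivkovi\'c~\cite{KWZ}. We put these steps together in \S\ref{Sec:Proofs}.

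The encoding of actions by Maurer-Cartan elements and the idea of inverting a characteristic class are due to Khoroshkin and Willwacher~\cite{KW}, who apply them to linear actions. Our main observation is that this localization loses no information in rank one, provided that the loop graphs of negative degree are left out.

\setcounter{section}{-1}

\section{Background and the Maurer-Cartan problem}\label{Sec:Background}

We use lower gradings, so that $\deg(u)=-2$ from now on. We first fix our conventions on graph complexes. Then we explain their relationship with group actions.

\subsection*{Graph complexes}

\begin{recoll}[The Kontsevich graph complex]\label{Graphs}
The elements of $\fg=\GC_n^2$ are formal series of connected graphs with vertices of valence at least two. Tadpoles and multiple edges are allowed, subject to the usual sign rules, which only depend on the parity of $n$ (see~\cite[\S 3]{Willwacher}). A graph with $V$ vertices and $E$ edges has loop order $g=E-V+1\geq 1$ and degree
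\begin{equation}\label{Graphs:Degree}
(n-1)E-n(V-1)=(n-1)g-(V-1).
\end{equation}
The bracket is the graded commutator of the insertion of one graph at the vertices of another. Let $\theta_k$ be the graph with two vertices and $k$ parallel edges. The differential is $\delta=[\theta_1,-]$, computed in the Lie algebra of all graphs. It acts by vertex splitting.

The differential preserves the loop order and the bracket adds loop orders. We write $\fg=\prod_{g\geq 1}\fg^{(g)}$. Each $\fg^{(g)}$ is finite dimensional in each degree and vanishes in large degrees. The group $\QQ^{\times}$ acts on $\fg$ by \emph{rescaling}, where $\lambda$ multiplies $\fg^{(g)}$ by $\lambda^g$.

The complex $\fg^{(1)}$ has a zero differential. It has a basis formed by the cycle graphs $\gamma_l$, of degree $n-l$, with $l\geq 1$ and $l\equiv 2n+1\pmod 4$.

For $g\geq 2$, the complex $\fg^{(g)}$ is quasi-isomorphic to its subcomplex $\GC_n^{(g)}$ of graphs without tadpoles and with vertices of valence at least three~\cite[Proposition 3.4]{Willwacher}. Such a graph has $V\leq 2g-2$. As in~\cite[\S 2.2]{FWIntrinsic}, we deduce from~\eqref{Graphs:Degree} that
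\begin{equation}\label{Graphs:Bound}
H_i(\fg^{(g)})=0\quad\text{for $g\geq 2$ and $i<(n-3)g+3$.}
\end{equation}
We assume $n\geq 3$ in what follows. The homology of $\fg^{(g)}$ then lies in positive degrees for all $g\geq 2$.
\end{recoll}

\begin{constr}[Subalgebras and coefficients]\label{Subalgebras}
We set
\begin{equation*}
\fh=\prod_{g\geq 2}\fg^{(g)},\qquad\fp=\fh\oplus\bigoplus_{l\leq n}\QQ\gamma_l,\qquad\fq=\fg/\fp.
\end{equation*}
All brackets and all boundaries of $\fg$ lie in $\fh$. Hence $\fh$ and $\fp$ are dg ideals, and $\fq$ is abelian with a zero differential.

The truncation $\ft$ consists of the elements of positive degree and of the cycles of degree zero. We have $\ft\subset\fp$. By~\eqref{Graphs:Bound}, this inclusion is a quasi-isomorphism in each loop order.

The letter $R$ denotes $\QQ[u]$ or $\QQ[u^2]$, and $K$ denotes $\QQ[u^{\pm 1}]$ or $\QQ[u^{\pm 2}]$ accordingly. Let $S$ be $R$ or $K$, and let $\fa$ be one of the above Lie algebras. We set
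\begin{equation*}
\fa_S=\prod_{g\geq 1}\ \prod_{u^j\in S}\fa^{(g)}u^j,
\end{equation*}
where the products are taken degree by degree. In a homogeneous element of $\fa_S$, the power of $u$ attached to a graph is determined by this graph. Therefore the bracket of $\fa$ extends to $\fa_S$.
\end{constr}

\begin{recoll}[Gauge equivalence]\label{Gauge}
A Maurer-Cartan element of $\fa_S$ is an element $m$ of degree $-1$ such that $\delta m+\frac12[m,m]=0$. It defines a twisted differential $\delta_m=\delta+[m,-]$. The elements of degree zero form a group $\exp(\fa_S)_0$ under the Campbell-Hausdorff product, which converges by the loop order filtration. This group acts on Maurer-Cartan elements by
\begin{equation}\label{Gauge:Action}
e^{\xi}\cdot m=m-\frac{e^{\ad\xi}-1}{\ad\xi}(\delta_m\xi).
\end{equation}
In particular, $e^{\xi}$ fixes $m$ if and only if $\delta_m\xi=0$.

We define $c(m)\in\QQ$ as the coefficient in $m$ of $\gamma_1u^{n/2}$ if $n$ is even, and of $\frac{1}{3!}\theta_3u^{n-1}$ if $n$ is odd. This coefficient vanishes on brackets and on boundaries. For $n$ even, this holds because these elements lie in $\fh_S$. For $n$ odd, tadpoles vanish, so all graphs have at least two vertices, and brackets and boundaries have at least three. Thus $c(m)$ only depends on the gauge class of $m$.
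\end{recoll}

\subsection*{The description of group actions}

\begin{recoll}[The automorphism space]\label{Automorphisms}
Let $\Omega_{\bullet}$ be the simplicial dg algebra of polynomial forms on simplices. The cycles of degree zero in $\fg\hat{\otimes}\Omega_{\bullet}$ form a simplicial group $Z$ under the Campbell-Hausdorff product. We rely on the theorem of Fresse and Willwacher~\cite{FWMapping}, which builds on~\cite{FTW}, that there is a weak equivalence of simplicial monoids
\begin{equation*}
A\simeq\QQ^{\times}\ltimes Z.
\end{equation*}
Here $\lambda\in\QQ^{\times}$ is an automorphism of degree $\lambda$, and it acts on $Z$ by rescaling.

We also use the following standard properties of the nerve $\MC_{\bullet}(\fa)=\MC(\fa\hat{\otimes}\Omega_{\bullet})$ of a complete dg Lie algebra $\fa$ (see~\cite{Berglund,BFMT,Hinich}).
\begin{itemize}
\item Its components are the gauge classes of Maurer-Cartan elements. Its fundamental group at $m$ is $\exp H_0(\fa,\delta_m)$, and its higher homotopy groups are $\pi_i=H_{i-1}(\fa,\delta_m)$.
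\item The nerve carries surjections of nilpotent dg Lie algebras to Kan fibrations.
\item Let $\fa$ be nilpotent, finite dimensional and non-negatively graded, and let $X$ be a connected space with Sullivan model $R$. Then there is a zigzag of weak equivalences $\Map(X,\MC_{\bullet}(\fa))\simeq\MC_{\bullet}(\fa\otimes R)$, natural in $\fa$.
\end{itemize}
\end{recoll}

\begin{prop}\label{Translation}
Let $G=S^1$ or $G=SU(2)$, and let $R=H^*(BG)$. Each action $\rho$ of $G$ determines a gauge class of Maurer-Cartan elements $m\in\ft_R$, with the following properties.
\begin{enumerate}
\item This construction gives a bijection between the equivalence classes of actions and the $\QQ^{\times}$-orbits of gauge classes. It is natural in $G$.
\item There is an exact sequence $1\rightarrow\exp H_0(\ft_R,\delta_m)\rightarrow\mathcal{E}(\rho)\rightarrow\QQ^{\times}$. The last map is the degree, and its image is the stabilizer of the gauge class of $m$.
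\item We have $\kappa(\rho)=b\,c(m)$, for a constant $b\in\QQ^{\times}$ which only depends on $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The cycles of degree zero of $\fg\hat{\otimes}\Omega_{\bullet}$ lie in $\ft\hat{\otimes}\Omega_{\bullet}$. Hence $Z$ is the stabilizer of $0$ for the gauge action of the simplicial group $\exp(\ft\hat{\otimes}\Omega_{\bullet})_0$ on $\MC_{\bullet}(\ft)$. This group is contractible, because the simplicial vector space of $p$-forms is contractible for each $p$. Its action is transitive in each dimension $k$. Indeed, we have $H_{-1}(\ft^{(g)}\otimes\Omega_k)=0$, so we can remove the components of a Maurer-Cartan element one loop order at a time. We obtain a $\QQ^{\times}$-equivariant equivalence $BZ\simeq\MC_{\bullet}(\ft)$.

The Lie algebra $\ft$ is the limit of its quotients of bounded loop order, which are nilpotent, finite dimensional and non-negatively graded. By \S\ref{Automorphisms}, we get $\Map(BG,BZ)\simeq\MC_{\bullet}(\ft_R)$ as a limit of equivalent towers of fibrations. The space $BG$ is simply connected, so we have a fiber sequence
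\begin{equation*}
\MC_{\bullet}(\ft_R)\longrightarrow\Map(BG,BA)\longrightarrow\Map(BG,B\QQ^{\times})\simeq B\QQ^{\times}.
\end{equation*}
A based map $\rho$ has a unique based lifting to the covering $BZ$, and this lifting defines $m$. Assertions (1) and (2) follow from the long exact sequence of this fibration.

We now prove (3). Let $Y$ be the universal cover of $BA$. Every action lifts to $Y$. The invariants $\kappa$ and $c$ are given by classes in $H^N(Y)$, the second one because it is defined by a morphism from $\ft$ to an abelian Lie algebra. The class $\kappa$ is non-zero, as the linear actions show. The class $c$ is non-zero on the homotopy class represented by $\gamma_1$ or by $\theta_3$. Both classes are homogeneous for the action of $\QQ^{\times}$, of weight one if $n$ is even and of weight two if $n$ is odd. It remains to check that this weight space of $H^N(Y)$ has dimension at most one.

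For $n\geq 4$, the space $Y$ has finite rational type by~\eqref{Graphs:Bound}. Its cohomology is a subquotient of the free graded commutative algebra on the duals of the groups $\pi_iY=H_{i-1}(\fg)$, $i\geq 2$, and the weight is the loop order. The generators of weight one have degrees $n-l+1$. If $n$ is even, then only $\gamma_1$ gives a generator of degree $n$. If $n$ is odd, then $l\geq 3$, so a product of two generators of weight one has degree at most $2n-4$. The only other generator of weight two comes from the complex $\GC_n^{(2)}=\QQ\theta_3$.

For $n=3$, the space $Y$ is $3$-connected, and $H^4(Y)$ is the dual of $\prod_gH_3(\fg^{(g)})$. The operator ``rescaling by $2$, minus $4$'' is invertible on the product of the factors with $g\neq 2$. A linear form of weight two therefore factors through $H_3(\fg^{(2)})=\QQ\theta_3$.
\end{proof}

\section{From polynomial to periodic coefficients}\label{Sec:Localization}

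The goal of this section is to replace the Lie algebra $\ft_R$ by $\fp_K$. We use a form of the Goldman-Millson theorem which only requires a vanishing statement in low degrees. We include its proof, since we apply it to a morphism which is far from being a quasi-isomorphism.

\begin{lemm}\label{Obstruction}
Let $\fa=\prod_{g\geq 1}\fa^{(g)}\subset\fb=\prod_{g\geq 1}\fb^{(g)}$ be dg Lie algebras whose differential preserves the weight $g$ and whose bracket adds weights. Assume that $H_i(\fb^{(g)}/\fa^{(g)})=0$ for all $g$ and all $i\leq 1$.

Then the inclusion induces a bijection on gauge classes of Maurer-Cartan elements. It also induces an isomorphism $H_0(\fa,\delta_m)\simeq H_0(\fb,\delta_m)$, for each Maurer-Cartan element $m\in\fa$.
\end{lemm}

\begin{proof}
Let $m=\sum_gm_g$ be a Maurer-Cartan element of $\fb$ whose components of weight $<g$ lie in $\fa$. The equation $\delta m_g=-\frac12\sum_i[m_i,m_{g-i}]$ shows that $m_g$ defines a cycle of degree $-1$ in $\fb^{(g)}/\fa^{(g)}$. Hence $m_g-\delta\xi\in\fa$ for some $\xi\in\fb^{(g)}_0$. The components of weight $\leq g$ of $e^{\xi}\cdot m$ then lie in $\fa$. The product of these successive gauge transformations converges, and this proves surjectivity.

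Now let $m,m'\in\fa$ be Maurer-Cartan elements such that $e^{\xi}\cdot m=m'$, where $\xi\in\fb_0$ has no component of weight $<g$. We have $\delta\xi_g=m_g-m'_g\in\fa$. Hence $\xi_g=a+\delta\eta$, for some $a\in\fa^{(g)}_0$ and $\eta\in\fb^{(g)}_1$. We set
\begin{equation*}
e^{\xi'}=e^{-a}e^{\xi}e^{-\delta_m\eta}.
\end{equation*}
The element $\xi'$ has no component of weight $\leq g$. The last factor fixes $m$, so $e^{\xi'}\cdot m=e^{-a}\cdot m'$. We repeat this step with $e^{-a}\cdot m'$ in place of $m'$. The product of the factors $e^{-a}$ converges in $\exp\fa_0$ and carries $m'$ to $m$. This proves injectivity.

Finally, the complex $(\fb/\fa,\delta_m)$ has a complete filtration with subquotients $(\fb^{(g)}/\fa^{(g)},\delta)$. A cycle of degree $\leq 1$ in this complex is a boundary, by successive approximation in the weight. The last assertion follows from the long exact sequence in homology.
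\end{proof}

\begin{thm}\label{Localization}
The inclusion $\ft_R\subset\fp_K$ induces a bijection on gauge classes of Maurer-Cartan elements, which preserves the invariant $c$. For each Maurer-Cartan element $m\in\ft_R$, it induces an isomorphism of Lie algebras $H_0(\ft_R,\delta_m)\simeq H_0(\fp_K,\delta_m)$.
\end{thm}

\begin{proof}
The inclusion $\ft^{(g)}\subset\fp^{(g)}$ is a quasi-isomorphism by \S\ref{Subalgebras}. We therefore have
\begin{equation*}
H_*\bigl(\fp^{(g)}_K/\ft^{(g)}_R\bigr)=\prod_{j\geq 1,\ u^{-j}\in K}H_*(\ft^{(g)})\,u^{-j}.
\end{equation*}
The complex $\ft^{(g)}$ lies in non-negative degrees, and $\deg(u^{-j})=2j\geq 2$. This homology vanishes in degrees $\leq 1$, so Lemma~\ref{Obstruction} applies.
\end{proof}

This argument fails for $n=2$, because the trivalent graph complex then has homology in negative degrees. It also fails for a group of higher rank. Inverting the characteristic class in its cohomology ring creates new elements in arbitrarily low degrees.

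\section{The periodic graph complexes}\label{Sec:Periodic}

We now study the whole Lie algebra $\fg_K$, and we assume $u^{N/2}\in K$. We show that its Maurer-Cartan elements with a given invariant $c\neq 0$ form a single gauge orbit. Then we go back to the ideal $\fp_K$.

\begin{constr}[The order and the standard elements]\label{Order}
We define the \emph{order} of a graph by
\begin{equation*}
\nu=E\quad\text{for $n$ even},\qquad\nu=V-1\quad\text{for $n$ odd}.
\end{equation*}
The bracket adds orders, and $\delta$ raises the order by one. The order has the same parity as the degree, by~\eqref{Graphs:Degree}.

All non-zero graphs of $\fg$ have order $\nu\geq 1$. The only graph of order one is $\gamma_1$ if $n$ is even. If $n$ is odd, then the graphs of order one are the $\theta_{2j+1}$ with $j\geq 1$, since the $\theta_{2j}$ vanish by symmetry. In both cases the graphs of order one lie in $\fp$. For $c\in\QQ$, we set
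\begin{equation*}
\tau_c=c\,\gamma_1u^{n/2}\quad\text{for $n$ even},\qquad
\tau_c=\sum_{j\geq 1}\frac{c^j}{(2j+1)!}\,\theta_{2j+1}u^{j(n-1)}\quad\text{for $n$ odd}.
\end{equation*}
These are elements of $\ft_R$, of degree $-1$ and of order one.
\end{constr}

\begin{recoll}[The twisted graph homology]\label{Twisted}
Let $\tau$ be the series obtained from $\tau_1$ by setting $u=1$. Let $C^{\nu}$ be the space of all formal series of graphs of $\fg$ of order $\nu$. We use the following theorem of Khoroshkin, Willwacher and \v{Z}ivkovi\'c~\cite{KWZ}: \emph{the series $\tau$ satisfies the Maurer-Cartan equation, and the complex $(C^*,\delta+[\tau,-])$ is exact in all orders $\nu\neq 1$.}

We explain how this statement matches their conventions. They work with connected graphs without tadpoles and with vertices of any valence. For $n$ even, the operator $\nabla=[\gamma_1,-]$ adds an edge between two distinct vertices, and they prove that $\delta+\nabla$ is acyclic. For $n$ odd, they prove that the twisted homology is spanned by the class $\sum_j\frac{j}{(2j+1)!}\theta_{2j+1}$.

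By~\cite[Proposition 3.4]{Willwacher}, excluding vertices of valence less than two does not change the homology of $\delta$ in any loop order. Allowing tadpoles only adds the class $\gamma_1$, for $n$ even. The corresponding inclusions commute with $[\tau,-]$, and the loop order filtration is complete. Hence the same comparisons hold for the twisted differential.
\end{recoll}

\begin{prop}\label{PeriodicHomology}
For $c\neq 0$, the element $\tau_c$ is a Maurer-Cartan element, and the homology of $(\fg_K,\delta_{\tau_c})$ is concentrated in order one. In particular, this homology vanishes in even degrees, and all its classes have representatives in $\fp_K$.
\end{prop}

\begin{proof}
First let $c=1$ and $K=\QQ[u^{\pm 1}]$. Setting $u=1$ identifies $(\fg_K)_i$ with the product of the spaces $C^{\nu}$ such that $\nu\equiv i\pmod 2$. The claim is then the statement of \S\ref{Twisted}.

For a general $c$, we get $\tau_c$ from $\tau_1$ by rescaling, with $\lambda=c$ if $n$ is even and with $\lambda=\sqrt c$ if $n$ is odd. The second case may require a quadratic extension of the ground field. Such an extension commutes with products and does not affect exactness.

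The complex associated to $\QQ[u^{\pm 2}]$ is the direct summand of the previous one on which the involution $u\mapsto-u$ acts trivially.
\end{proof}

The vanishing of a twisted homology group does not in itself imply that Maurer-Cartan elements are unique, because the quadratic term of the equation may compete with the linear term. The order grading shows that this only happens in order one. We treat this component by hand.

\begin{lemm}\label{OrderOne}
Let $m\in\fg_K$ be a Maurer-Cartan element with $c(m)=c\neq 0$. The component of order one of $m$ is $\tau_c$.
\end{lemm}

\begin{proof}
There is nothing to prove for $n$ even. Let $n$ be odd, and let $m'$ be the component of order one. It satisfies the Maurer-Cartan equation, as we see by taking the terms of order two in the equation for $m$.

Suppose $m'\neq\tau_c$, and let $\theta_k$ be the first graph whose coefficients in these two series differ. The integer $k$ is odd, and $k\geq 5$ since $c(m')=c$. We compare the two Maurer-Cartan equations in loop order $k-1$. Their quadratic terms agree, so we get $\delta\theta_k=0$.

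We check that this is false. We identify the graphs on three numbered vertices with the monomials in three commuting variables $x,y,z$, which stand for the directed edges $12$, $23$ and $31$. The element $\delta\theta_k=[\theta_1,\theta_k]$ is then a non-zero multiple of the polynomial
\begin{equation*}
\sum_{\text{cyclic}}\bigl(x^k(y-z)+x(y-z)^k\bigr).
\end{equation*}
The coefficient of $z$ in this polynomial is
\begin{equation*}
(x-y)^k-x^k+kx^{k-1}y-kxy^{k-1}+y^k.
\end{equation*}
For $k\geq 5$, it contains the term $\binom{k}{2}x^{k-2}y^2$. Hence $\delta\theta_k\neq 0$.
\end{proof}

\begin{prop}\label{Orbit}
Every Maurer-Cartan element $m\in\fg_K$ with $c(m)=c\neq 0$ is gauge equivalent to $\tau_c$ in $\fg_K$.
\end{prop}

\begin{proof}
We write $m=\tau_c+y$, and we assume $y\neq 0$. Let $y_{\nu}$ be the component of lowest order of $y$. We have $\nu\geq 3$, by Lemma~\ref{OrderOne} and because $\nu$ is odd.

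In the equation $\delta_{\tau_c}y+\frac12[y,y]=0$, the bracket starts in order $2\nu>\nu+1$. Hence $\delta_{\tau_c}y_{\nu}=0$. By Proposition~\ref{PeriodicHomology}, we have $y_{\nu}=\delta_{\tau_c}\xi$, for an element $\xi$ of degree zero and of order $\nu-1$. Formula~\eqref{Gauge:Action} gives
\begin{equation*}
e^{\xi}\cdot m=m-y_{\nu}+(\text{terms of order}\geq 2\nu-1).
\end{equation*}
Since $2\nu-1>\nu$, the difference $e^{\xi}\cdot m-\tau_c$ starts in an order larger than $\nu$. We iterate this construction. The orders of the elements $\xi$ tend to infinity, so the product of the gauge transformations converges.
\end{proof}

\begin{thm}\label{PeriodicClassification}
Let $c\neq 0$.
\begin{enumerate}
\item The rule $s(e^{\xi}\cdot\tau_c)=\xi\bmod\fp_K$, for $\xi\in(\fg_K)_0$, defines a bijection from the set of gauge classes of Maurer-Cartan elements $m\in\fp_K$ with $c(m)=c$ to the space $(\fq_K)_0$.
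\item For each such $m$, the connecting map $(\fq_K)_1\rightarrow H_0(\fp_K,\delta_m)$ is an isomorphism, and the bracket of $H_0(\fp_K,\delta_m)$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be the orbit of $\tau_c$ under $\exp(\fg_K)_0$. The ideal $\fp_K$ contains $\tau_c$, all brackets and all boundaries, so it contains $M$. By Proposition~\ref{Orbit}, the set $M$ consists of all Maurer-Cartan elements of $\fp_K$ with invariant $c$.

The projection $\exp(\fg_K)_0\rightarrow(\fq_K)_0$ is a surjective homomorphism with kernel $\exp(\fp_K)_0$. If $e^{\xi}$ fixes $\tau_c$, then $\xi$ is a cycle of degree zero for $\delta_{\tau_c}$. It is a boundary by Proposition~\ref{PeriodicHomology}, and hence it lies in $\fp_K$. Thus the stabilizer of $\tau_c$ is contained in the normal subgroup $\exp(\fp_K)_0$. The orbits of this subgroup on $M$ are therefore in bijection with the quotient group $(\fq_K)_0$. This proves (1).

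The adjoint action of $\exp(\fg_K)_0$ preserves $\fp_K$ and is trivial on $\fq_K$. For (2), we can therefore assume $m=\tau_c$. We have an exact sequence
\begin{equation*}
H_1(\fg_K,\delta_m)\longrightarrow(\fq_K)_1\longrightarrow H_0(\fp_K,\delta_m)\longrightarrow H_0(\fg_K,\delta_m).
\end{equation*}
By Proposition~\ref{PeriodicHomology}, the first map is zero and the last group vanishes. Hence the connecting map is an isomorphism. Any two classes of $H_0(\fp_K,\delta_m)$ then have representatives $\delta_ma$ and $\delta_mb$, with $a,b\in(\fg_K)_1$. Their bracket is $\delta_m[a,\delta_mb]$, and $[a,\delta_mb]$ lies in $\fp_K$. The bracket thus vanishes in homology.
\end{proof}

We now relate the even case to the Grothendieck-Teichm\"uller Lie algebra. The correspondence between the loop graphs and the elements $\sigma_w$ under the differential $\delta+\nabla$ is known (see~\cite{KWZ} and~\cite[Theorem 4.7]{PatztWillwacher}). We give the argument in the form that we need.

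\begin{prop}\label{GRT}
Let $n$ be even and $K=\QQ[u^{\pm 1}]$. There is a surjective morphism of Lie algebras
\begin{equation*}
\phi:\grt_1\longrightarrow H_0(\fp_K,\delta_{\tau_1})\simeq(\fq_K)_1.
\end{equation*}
It sends $\sigma_w$ to a basis element of the factor indexed by $\gamma_{2w-1}$ if $w>n/2$, and to zero otherwise.
\end{prop}

\begin{proof}
We use three results of Willwacher~\cite[Theorem 1.1 and Proposition 9.1]{Willwacher}:
\begin{itemize}
\item there is an isomorphism of Lie algebras $H_0(\GC_2)\simeq\grt_1$, under which the loop order is the weight;
\item we have $H_i(\GC_2)=0$ for $i>0$;
\item a cycle that represents $\sigma_w$ contains the wheel with $w$ spokes with a non-zero coefficient.
\end{itemize}
A graph has degree $2g-E$ in $\GC_2$. We set $u=1$ as in the proof of Proposition~\ref{PeriodicHomology}. The differential becomes $\delta+\nabla$, and we can identify the graphs of $\GC_n$ with those of $\GC_2$.

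Let $x$ be a cycle of degree zero and of loop order $w$ in $\GC_2$. It has $2w$ edges. We extend $x$ to a cycle $\tilde x=x+x_1+x_2+\cdots$ for $\delta+\nabla$, where $x_j$ has $2w$ edges and loop order $w+j$. The obstruction to the existence of $x_j$ lies in $H_{2j-1}(\GC_2)=0$. The leading term of the difference of two extensions is a $\delta$-cycle of positive degree $2j$, and hence a $\delta$-boundary. By induction on $j$, the extension is unique up to a boundary for $\delta+\nabla$.

A boundary $\delta y$ has the extension $(\delta+\nabla)y$, and $[\tilde x,\tilde x']$ is an extension of $[x,x']$. We thus get a morphism of Lie algebras from $\grt_1$ to $H_0(\fh_K,\delta_{\tau_1})$, which carries the weight $w$ to the order $2w$. We define $\phi$ by composition with the map induced by $\fh\subset\fp$.

The argument of Theorem~\ref{PeriodicClassification}(2) also applies to the ideal $\fh$. In this case the image of $H_1(\fg_K,\delta_{\tau_1})$ in the quotient is spanned by $\gamma_1$. Hence $H_0(\fh_K,\delta_{\tau_1})$ is the product of the lines spanned by the classes $\nabla\gamma_{2w-1}$, of order $2w$, for odd $w\geq 3$. The map to $H_0(\fp_K,\delta_{\tau_1})$ is the projection onto the factors with $2w-1>n$, that is, with $w>n/2$.

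It remains to see that $\tilde\sigma_w$ is not a boundary in $\fh_K$. The inclusion $\GC_n\subset\fh$ is a quasi-isomorphism in each loop order, hence also for $\delta+\nabla$, so we can check this in $\GC_n$. Contracting an edge of a wheel creates a double edge, which vanishes for $n$ even. Deleting an edge of a wheel creates a bivalent vertex. Hence the wheel occurs in no boundary of $(\GC_n,\delta+\nabla)$, while it occurs in $\tilde\sigma_w$.

Both Lie algebras are products of their homogeneous components, so $\phi$ is surjective.
\end{proof}

\section{Proofs of the main theorems}\label{Sec:Proofs}

We establish the algebraic statement first. We deduce the topological statements from it by Proposition~\ref{Translation}.

\begin{proof}[Proof of Theorem~\ref{Result:Algebraic}]
Theorem~\ref{Localization} reduces both assertions to the Lie algebra $\fp_K$, where they are given by Theorem~\ref{PeriodicClassification}. The definition of $s$ commutes with the inclusion of coefficient rings.

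Rescaling by $\lambda$ carries $\tau_c$ to $\tau_{\lambda c}$ if $n$ is even, and to $\tau_{\lambda^2c}$ if $n$ is odd. It acts on $\fq$ by multiplication by $\lambda$, and it is compatible with the gauge action. Its effect on our invariants is therefore
\begin{equation}\tag{$*$}\label{Scaling}
(c,s)\mapsto(\lambda c,\lambda s)\quad\text{for $n$ even},\qquad(c,s)\mapsto(\lambda^2c,\lambda s)\quad\text{for $n$ odd}.
\end{equation}
This is the required compatibility with rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result:Even}]
For $n$ even, the space $\fq_K$ lies in odd degrees, so $(\fq_K)_0=0$. By Theorem~\ref{Result:Algebraic}, there is exactly one gauge class for each value $c\neq 0$. By~\eqref{Scaling}, these classes form a single $\QQ^{\times}$-orbit. Proposition~\ref{Translation} then shows that all non-degenerate circle actions are equivalent. The scalar action on $\CC^{n/2}$ is one of them, since its Euler class is $u^{n/2}$.
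\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result:Automorphisms}]
By Theorem~\ref{Result:Even}, we can assume that $\rho$ corresponds to $\tau_1$. The stabilizer of this gauge class in $\QQ^{\times}$ is trivial by~\eqref{Scaling}. Hence $\mathcal{E}(\rho)=\exp H_0(\ft_R,\delta_{\tau_1})$. By Theorem~\ref{Result:Algebraic}, this is the additive group $(\fq_K)_1$. It has one factor $\QQ$ for each $l>n$ with $l\equiv 1\pmod 4$, and we set $l=2w-1$. The required surjection is the exponential of the morphism $\phi$ of Proposition~\ref{GRT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result:Odd}]
For $n$ odd, the space $\fq_K$ lies in even degrees. We have $(\fq_K)_1=0$, and $(\fq_K)_0$ is the product of the lines $\QQ\gamma_lu^{(n-l)/2}$ with $l>n$ and $l\equiv 3\pmod 4$. The classification follows from Theorem~\ref{Result:Algebraic}, from~\eqref{Scaling}, and from the relation $\kappa(\rho)=b\,c(m)$.

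By Proposition~\ref{Translation}(2), the degree identifies $\mathcal{E}(\rho)$ with the group of scalars $\lambda$ such that $\lambda^2=1$ and $\lambda s=s$. This group is $\{\pm 1\}$ if $s=0$, and it is trivial otherwise.

A non-degenerate linear action comes from a representation on $\RR\oplus\CC^{(n-1)/2}$ with non-zero weights $a_i$ on the complex lines. Its characteristic number is the square $(\prod_ia_i)^2$. It commutes with the reflection of the factor $\RR$, which has degree $-1$, so it satisfies $s=0$. Conversely, all pairs $(\kappa,0)$ with $\kappa$ a square are equivalent to $(1,0)$. By the previous observations, this pair is the class of the linear action with all weights equal to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result:SU2}]
If $n\equiv 2\pmod 4$, then $H^N(BSU(2))=0$, and all actions are degenerate. In the other cases, we apply Theorem~\ref{Result:Algebraic} with $K=\QQ[u^{\pm 2}]$. The space $\fq_K$ now lies in the degrees congruent to $-n-1$ modulo $4$.

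If $4\mid n$, then $(\fq_K)_0=(\fq_K)_1=0$, and we conclude as in the proofs of Theorems~\ref{Result:Even} and~\ref{Result:Automorphisms}.

If $n$ is odd, then the restriction to a maximal torus preserves the invariants $(c,s)$ and commutes with rescaling. The space $(\fq_K)_0$ vanishes for $n\equiv 1\pmod 4$, and it is the same as for the circle when $n\equiv 3\pmod 4$. The result follows.
\end{proof}

\begin{remark}[Degenerate actions]
Linearity fails in even dimensions $n\geq 6$ if we drop the non-degeneracy assumption. We construct a Maurer-Cartan element $m=\sum_{g\geq 1}x_gu^{g(n-4)/2}$ of $\ft_R$, where $x_1=\gamma_5$ and $x_g\in\fg^{(g)}$ has degree $g(n-4)-1$. For $g\geq 2$, the obstruction to the existence of $x_g$ lies in $H_{g(n-4)-2}(\fg^{(g)})$, which vanishes by~\eqref{Graphs:Bound}.

The coefficient of $\gamma_5$ defines a cohomology class of degree $n-4$ and of weight one on the universal cover of $BA$. This class is non-zero on the circle action given by $m$, and on all equivalent actions. Its restriction to $BSO(n)$ changes sign under conjugation by a reflection. But $H^{n-4}(BSO(n))$ consists of polynomials in the Pontryagin classes, which are invariant. Hence this restriction vanishes, and the action given by $m$ is not equivalent to a linear action.
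\end{remark}

\end{document}
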